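\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{clm}[lem]{Claim}
\newtheorem{remark}{Remark}

\begin{document}

\title[Decay for systems with non-symmetric relaxation]
{A short proof of the decay property \\ for symmetric hyperbolic systems \\
with non-symmetric relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ueda, Duan and Kawashima found structural conditions under which a linear
symmetric hyperbolic system with non-symmetric relaxation obeys a decay
estimate of the regularity-loss type. Their proof builds a
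frequency-dependent Lyapunov functional. We prove the same theorem, with the
same hypotheses and rates, without constructing such a functional. By the
Cayley--Hamilton theorem and the basic energy inequality, it is enough to
bound the real parts of the eigenvalues. That bound comes from estimating the
relaxation term from above and from below on a single eigenvector. The
argument also covers decay of the standard type, the Kalman rank condition
and systems with constraint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the large-time behavior of the solution $u=u(t,x)\in\R^m$, $t>0$,
$x\in\R^n$, of the initial value problem
\begin{equation}\label{sys}
A^0u_t+\sum_{j=1}^nA^ju_{x_j}+Lu=0,\qquad u|_{t=0}=u_0,
\end{equation}
whose coefficients are constant real $m\times m$ matrices. In the Fourier
variable $\xi=|\xi|\omega$, $\omega\in S^{n-1}$, the system reads
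\begin{equation}\label{Fsys}
A^0\hat u_t+i|\xi|A(\omega)\hat u+L\hat u=0,\qquad
A(\omega):=\sum_{j=1}^nA^j\omega_j.
\end{equation}
For a real matrix $X$ we write $X_1=(X+X^T)/2$ and $X_2=(X-X^T)/2$. The
classical theory rests on two conditions.

\medskip
\noindent
{\bf Condition (A):}\ \
The matrices $A^0,A^1,\dots,A^n$ are symmetric, $A^0>0$ and $L\ge0$ on
$\C^m$, and $\Ker(L)\ne\{0\}$.

\medskip
\noindent
{\bf Condition (K):}\ \
Some smooth, odd, real matrix function $K(\omega)$ on $S^{n-1}$ satisfies,
for every $\omega$,
\[
(K(\omega)A^0)_1=0,\qquad
(K(\omega)A(\omega))_1>0\quad\text{on}\quad\Ker(L).
\]

For symmetric relaxation, Umeda--Kawashima--Shizuta and Shizuta--Kawashima
obtained the following result.

\begin{thm}[Symmetric relaxation (\cite{UKS84,SK85})]\label{thm0}
Let {\rm (A)} and {\rm (K)} hold, and let $L=L^T$. Then
\begin{equation}\label{std-point}
|\hat u(t,\xi)|\le Ce^{-c\rho(\xi)t}|\hat u_0(\xi)|,\qquad
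\rho(\xi):=\frac{|\xi|^2}{1+|\xi|^2}.
\end{equation}
For integers $0\le k\le s$ and $u_0\in H^s\cap L^1$, one also has
\begin{equation}\label{std-decay}
\|\partial_x^ku(t)\|_{L^2}\le C(1+t)^{-n/4-k/2}\|u_0\|_{L^1}
+Ce^{-ct}\|\partial_x^ku_0\|_{L^2}.
\end{equation}
\end{thm}

The symmetry of $L$ fails for the dissipative Timoshenko system \cite{IHK08}
and for the Euler--Maxwell system \cite{D11,UK11}, where the damping can
degenerate like $|\xi|^{-2}$ at high frequencies. Ueda--Duan--Kawashima
\cite{UDK12} brought both models into one theory by means of a second
compensating matrix $S$. Their main theorem, stated below as
Theorem~\ref{thm1}, gives the rate $|\xi|^2/(1+|\xi|^2)^2$ in place of
$\rho(\xi)$. They prove it by differentiating the functional
\[
\langle A^0\hat u,\hat u\rangle+\frac{\alpha_1}{1+|\xi|^2}
\Big(\langle SA^0\hat u,\hat u\rangle
-\frac{\alpha\alpha_2|\xi|}{1+|\xi|^2}
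\langle iK(\omega)A^0\hat u,\hat u\rangle\Big).
\]
The dissipation is split into three differently weighted parts, and the
errors are absorbed through an ordered choice of five small parameters.

Later work has mainly enlarged the class of systems. Ueda \cite{U18} gave a
stability criterion for general relaxation matrices.
Crin-Barat--Liverani--Shou--Zuazua \cite{CLSZ25} extended the Lyapunov
functionals of Beauchard--Zuazua \cite{BZ11} to non-symmetric relaxation in
one space dimension. Maekawa--Ueda \cite{MU21} obtained algebraic
characterizations of uniform dissipativity through resolvent analysis; for
accretive operators, a resolvent bound on the whole imaginary axis yields
decay by the Gearhart--Pr\"uss type theorem of Wei \cite{W21}.

Our aim is to prove the theorem of \cite{UDK12} by looking only at
eigenvectors. In \cite{UDK12} the eigenvalue bound is a consequence of the
Lyapunov computation. The opposite direction looks harder, since the symbol
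is non-normal and unbounded in $\xi$, its eigenvalues may collide, and the
spectral gap may close both at $\xi=0$ and at infinity. None of this matters.
The Cayley--Hamilton theorem, applied to the solution operator over the time
$t/m$, writes $\hat u(t,\xi)$ as a combination of $m$ earlier values of
$\hat u$. Those values are bounded by the basic energy, and the coefficients
are small as soon as $t$ is large compared with the inverse of the gap.

It remains to consider a unit eigenvector $\phi$ whose eigenvalue has real
part $-\delta$. We shall see that
\begin{equation}\label{chain}
\frac{c|\xi|^2}{(1+|\xi|)^2}\le|L\phi|^2\le C\big(\delta+|\xi|\sqrt\delta\,\big),
\end{equation}
and the decay rate can be read off from this. There are no frequency weights
to find and no small parameters to choose.

The ingredients have the following origins. The use of the Cayley--Hamilton
theorem is the classical argument behind the inequality
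$\|U^m\|\le(2^m-1)\,{\rm spr}(U)\|U\|^{m-1}$ for an $m\times m$ matrix $U$
with spectral radius ${\rm spr}(U)$; see the introduction of Bochi
\cite{B03}, and Pt\'ak \cite{P68} and Young \cite{Y78} for earlier bounds on
matrix powers. The left half of \eqref{chain} is a quantitative form of the
eigenvector criterion of \cite{SK85}, known in control theory as the Hautus
test \cite{H69}. The right half uses the multiplier $S$ as in \cite{UDK12},
but on a fixed vector. What we contribute is the way these are combined.
Every step is proved below, and no result of the cited papers is used in the
proofs.

\smallskip

Section 2 states the theorems and reduces them to pointwise estimates.
Section 3 proves those estimates, which completes the proof of the main
theorem. The remaining sections are complements: uniform dissipativity and the
rank condition in Section 4, constraints in Section 5, and an example in
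Section 6.

\smallskip
\noindent
{\bf Notations.}\ \
The inner product $\langle\cdot,\cdot\rangle$ of $\C^m$ is linear in its
first argument. We say that $X\ge0$ (resp.\ $X>0$) on a subspace if
$\re\langle Xz,z\rangle\ge0$ (resp.\ $>0$) for all nonzero $z$ in it. For
real $X$, the matrices $X_1$ and $iX_2$ are Hermitian, and
\[
\re\langle Xz,z\rangle=\langle X_1z,z\rangle,\qquad
\re\langle iXz,z\rangle=\langle iX_2z,z\rangle.
\]
The Lebesgue and Sobolev spaces $L^p$ and $H^s$ are taken over $\R^n$, and
$\partial_x^k$ collects the derivatives of order $k$. The positive constants
$c$ and $C$ may change from line to line, but never depend on $t$, $\xi$, the
data or the eigenvector considered.

\section{Decay structure}

From now on $L$ need not be symmetric. The additional conditions of
\cite{UDK12} are these.

\medskip
\noindent
{\bf Condition (S):}\ \
For some constant real matrix $S$, the product $SA^0$ is symmetric and
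\[
(SL)_1+L_1\ge0\quad\text{on}\quad\C^m,\qquad \Ker((SL)_1+L_1)=\Ker(L).
\]

\noindent
{\bf Condition (S)$_1$:}\ \
With this $S$, $i(SA(\omega))_2\ge0$ on $\Ker(L_1)$ for all
$\omega\in S^{n-1}$.

\medskip
\noindent
{\bf Condition (S)$_2$:}\ \
With this $S$, $i(SA(\omega))_2\ge0$ on $\C^m$ for all $\omega\in S^{n-1}$.

\begin{thm}[Regularity-loss type (\cite{UDK12})]\label{thm1}
Let {\rm (A)}, {\rm (S)}, {\rm (S)$_1$} and {\rm (K)} hold. Then the solution
of \eqref{sys} obeys
\begin{equation}\label{loss-point}
|\hat u(t,\xi)|\le Ce^{-c\eta(\xi)t}|\hat u_0(\xi)|,\qquad
\eta(\xi):=\frac{|\xi|^2}{(1+|\xi|^2)^2}.
\end{equation}
For nonnegative integers $k,\ell,s$ with $k+\ell\le s$ and
$u_0\in H^s\cap L^1$, one also has
\begin{equation}\label{loss-decay}
\|\partial_x^ku(t)\|_{L^2}\le C(1+t)^{-n/4-k/2}\|u_0\|_{L^1}
+C(1+t)^{-\ell/2}\|\partial_x^{k+\ell}u_0\|_{L^2}.
\end{equation}
\end{thm}

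\begin{thm}[Standard type (\cite{UDK12})]\label{thm2}
Let {\rm (A)}, {\rm (S)}, {\rm (S)$_2$} and {\rm (K)} hold. Then the
conclusions \eqref{std-point} and \eqref{std-decay} of Theorem~\ref{thm0} are
valid.
\end{thm}

Theorem~\ref{thm0} is the case $L=L^T$, $S=0$ of Theorem~\ref{thm2}. The
passage from pointwise estimates to $L^2$ estimates is the usual one, and we
dispose of it first.

\medskip
\noindent
{\bf Proof of the decay estimates in Theorems \ref{thm1} and \ref{thm2}.}\ \
By Plancherel's theorem and \eqref{loss-point},
\[
\|\partial_x^ku(t)\|_{L^2}^2
\le C\|u_0\|_{L^1}^2\int_{|\xi|\le1}|\xi|^{2k}e^{-c|\xi|^2t}\,d\xi
+C\int_{|\xi|\ge1}|\xi|^{2k}e^{-ct/|\xi|^2}|\hat u_0|^2\,d\xi.
\]
The first integral is at most $C(1+t)^{-n/2-k}$. In the second we use
\[
e^{-ct/|\xi|^2}\le C(1+t/|\xi|^2)^{-\ell}\le C|\xi|^{2\ell}(1+t)^{-\ell},
\qquad|\xi|\ge1.
\]
This proves \eqref{loss-decay}. If we start from \eqref{std-point}, the
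factor $e^{-ct/|\xi|^2}$ becomes $e^{-ct}$, and \eqref{std-decay} follows.
\qed

\section{Eigenvalue method in the Fourier space}

Put $B(\xi):=-(A^0)^{-1}(i|\xi|A(\omega)+L)$, so that
$\hat u(t,\xi)=e^{tB(\xi)}\hat u_0(\xi)$. The following lemma turns a
spectral gap into decay, uniformly in $\xi$. Only the case $V=\C^m$ is needed
before Section 5.

\begin{lem}\label{lem}
Let {\rm (A)} hold, and fix $\xi\in\R^n$ and $\theta\ge0$. Suppose that a
subspace $V\subset\C^m$ is invariant under $B(\xi)$ and that
$\re\lambda\le-\theta$ for every eigenvalue $\lambda$ of $B(\xi)|_V$. Then
\[
|e^{tB(\xi)}z|\le2^mC_0\,e^{-\theta t/m}|z|\qquad(z\in V,\ t\ge0),
\]
where $C_0$ depends only on $A^0$.
\end{lem}

\begin{proof}
The function $v(t):=e^{tB(\xi)}z$ solves \eqref{Fsys}, so
$\frac{d}{dt}\langle A^0v,v\rangle=-2\langle L_1v,v\rangle\le0$. Hence
\begin{equation}\label{bdd}
|v(\tau)|\le C_0|z|\qquad\text{for all }\tau\ge0.
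\end{equation}
Fix $t\ge0$. We may assume $d:=\dim V\ge1$. The eigenvalues of
$U:=e^{tB(\xi)/d}|_V$ have modulus at most $q:=e^{-\theta t/m}\le1$.
Therefore its characteristic polynomial
$\zeta^d+\sum_{j=1}^da_j\zeta^{d-j}$ satisfies
$|a_j|\le\binom djq^j\le\binom djq$. By the Cayley--Hamilton theorem,
\[
v(t)=U^dz=-\sum_{j=1}^da_jU^{d-j}z=-\sum_{j=1}^da_j\,v(t-jt/d).
\]
Now \eqref{bdd} gives $|v(t)|\le2^dq\,C_0|z|$.
\end{proof}

\noindent
{\bf Proof of the pointwise estimate in Theorem \ref{thm1}.}\ \
For $\xi=0$ the estimate is \eqref{bdd}. Let $r:=|\xi|>0$, and let
\begin{equation}\label{eg}
(\lambda A^0+irA(\omega)+L)\phi=0,\qquad|\phi|=1,\qquad\delta:=-\re\lambda.
\end{equation}
By Lemma~\ref{lem}, we only have to show that $\delta\ge c\eta(\xi)$.

\smallskip
{\it Step 1. Lower bound for $|L\phi|$.}
On the compact set $\{(\omega,z)\in S^{n-1}\times\C^m;\ |z|=1\}$ define
\[
F(\omega,z):=|Lz|+\dist\big(A(\omega)z,\ \C A^0z\big).
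\]
This function is continuous because $A^0z\ne0$. At a zero of $F$ we would
have $Lz=0$ and $A(\omega)z=\mu A^0z$, where
$\mu=\langle A(\omega)z,z\rangle/\langle A^0z,z\rangle$ is real. Then
\[
\re\langle K(\omega)A(\omega)z,z\rangle=\mu\re\langle K(\omega)A^0z,z\rangle=0,
\]
contrary to (K). Thus $F\ge c>0$. Dividing \eqref{eg} by $ir$ shows that
$F(\omega,\phi)\le(1+1/r)|L\phi|$, whence
\begin{equation}\label{lower}
|L\phi|\ge\frac{cr}{1+r}.
\end{equation}

{\it Step 2. Upper bound for $|L\phi|$.}
Pair \eqref{eg} with $\phi$ and take real parts, first as it stands and then
after multiplying it by $I+S$. Since $A^0$, $SA^0$ and $A(\omega)$ are
symmetric, we get, with $H:=i(SA(\omega))_2$,
\begin{align}
\langle L_1\phi,\phi\rangle&=\delta\langle A^0\phi,\phi\rangle,\label{id1}\\
\langle((SL)_1+L_1)\phi,\phi\rangle
&=\delta\langle(A^0+SA^0)\phi,\phi\rangle-r\langle H\phi,\phi\rangle.\label{id2}
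\end{align}
A Hermitian matrix $N\ge0$ satisfies
$\langle N\phi,\phi\rangle\ge c\dist(\phi,\Ker(N))^2$. So \eqref{id1} gives
$\delta\ge0$ and $|\phi-P_1\phi|\le C\sqrt\delta$, where $P_1$ is the
orthogonal projection onto $\Ker(L_1)$. Likewise \eqref{id2}, (S) and
$|L\phi|\le C\dist(\phi,\Ker(L))$ give
\begin{equation}\label{upper}
c|L\phi|^2\le C\delta-r\langle H\phi,\phi\rangle.
\end{equation}
By (S)$_1$, and because $H$ is bounded uniformly in $\omega$,
\[
-\langle H\phi,\phi\rangle
\le\langle HP_1\phi,P_1\phi\rangle-\langle H\phi,\phi\rangle
\le2\|H\|\,|\phi-P_1\phi|\le C\sqrt\delta.
\]

{\it Step 3. Comparison.}
The two steps together yield \eqref{chain}, and so
\[
\frac{r^2}{(1+r)^2}\le C\delta+Cr\sqrt\delta.
\]
One of the two terms on the right is at least half of the left side. Hence
$\delta\ge cr^2/(1+r)^2$ or $\delta\ge cr^2/(1+r)^4$. In either case
$\delta\ge c\eta(\xi)$, and Theorem~\ref{thm1} is proved.
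\qed

\medskip
\noindent
{\bf Proof of the pointwise estimate in Theorem \ref{thm2}.}\ \
Under (S)$_2$ we have $\langle H\phi,\phi\rangle\ge0$. So \eqref{upper} and
\eqref{lower} give $\delta\ge c|L\phi|^2\ge c\rho(\xi)$, and Lemma~\ref{lem}
yields \eqref{std-point}.
\qed

\begin{remark}
The argument relies on the system being linear, with constant coefficients
and finitely many components. It does not exhibit a Lyapunov functional, so
the functional of \cite{UDK12} keeps its value for nonlinear energy
estimates.
\end{remark}

\section{Relation between structural conditions}

We record two consequences of the method. The first concerns the following
notion from \cite{UDK12}.

\begin{defn}
For positive integers $p$ and $q$, put
$\eta_{p,q}(\xi):=|\xi|^{2p}/(1+|\xi|^2)^q$. Uniform dissipativity of the
type $(p,q)$ means that $\re\lambda\le-c\eta_{p,q}(\xi)$ for all $\xi\in\R^n$
and all eigenvalues $\lambda$ of $B(\xi)$.
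\end{defn}

\begin{thm}[Uniform dissipativity and pointwise decay]\label{thmUD}
Under {\rm (A)} alone, the system \eqref{sys} is uniformly dissipative of the
type $(p,q)$ if and only if there are constants $C,c>0$ with
$\|e^{tB(\xi)}\|\le Ce^{-c\eta_{p,q}(\xi)t}$ for all $t\ge0$ and
$\xi\in\R^n$.
\end{thm}

\begin{proof}
One direction is Lemma~\ref{lem}. For the other, let $t\to\infty$ in
$e^{t\re\lambda}\le\|e^{tB(\xi)}\|\le Ce^{-c\eta_{p,q}(\xi)t}$.
\end{proof}

The second concerns two substitutes for (K): the eigenvector condition of
\cite{SK85} and the Kalman rank condition used in \cite{BZ11}. Write
$\tilde A(\omega):=(A^0)^{-1}A(\omega)$.

\medskip
\noindent
{\bf Condition (SK):}\ \
For every $\omega\in S^{n-1}$, no eigenvector of $\tilde A(\omega)$ lies in
$\Ker(L)$.

\medskip
\noindent
{\bf Condition (R):}\ \
For every $\omega\in S^{n-1}$, the $m^2\times m$ matrix with the blocks
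$L\tilde A(\omega)^k$, $0\le k\le m-1$, has rank $m$.

\begin{clm}\label{clm}
Theorems \ref{thm1} and \ref{thm2} remain true with {\rm (SK)} or {\rm (R)}
in place of {\rm (K)}.
\end{clm}

\begin{proof}
We used (K) only to see that $F$ has no zero, and this is exactly (SK).
Moreover (R) implies (SK): if $Lz=0$ and $\tilde A(\omega)z=\mu z$, then
$L\tilde A(\omega)^kz=\mu^kLz=0$ for all $k$, so $z=0$.
\end{proof}

In \cite{UDK12} the statement for (R) is reached by constructing a matrix
$K(\omega)$ from the rank condition. That construction is not needed here.

\section{Decay structure for systems with constraint}

To include the Euler--Maxwell system, \cite{UDK12} supplements \eqref{sys} by
\begin{equation}\label{con}
\sum_{j=1}^nQ^ju_{x_j}+Ru=0,
\end{equation}
with constant real $m_1\times m$ matrices $Q^j$ and $R$, $m_1<m$. Set
$Q(\omega):=\sum_jQ^j\omega_j$. Let $\Pi_1$ and $\Pi_2$ be the orthogonal
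projections of $\C^{m_1}$ onto ${\rm Image}(R)$ and onto its orthogonal
complement; both are real matrices. The hypotheses are modified as follows.

\medskip
\noindent
{\bf Condition (C):}\ \
For every $\omega\in S^{n-1}$, the matrices $Q(\omega)(A^0)^{-1}A(\omega)$,
$R(A^0)^{-1}L$ and $Q(\omega)(A^0)^{-1}L+R(A^0)^{-1}A(\omega)$ vanish.

\medskip
\noindent
{\bf Condition (K*):}\ \
The same as (K), with positivity required only on
$\Ker(L)\cap\Ker(\Pi_2Q(\omega))$.

\medskip
\noindent
{\bf Conditions (S*)$_1$ and (S*)$_2$:}\ \
The same as (S)$_1$ and (S)$_2$, respectively, with $SA(\omega)-T(\omega)$ in
place of $SA(\omega)$. Here $T(\omega):=(\Pi_1Q(\omega))^T\tilde SR$ for some
constant real $m_1\times m_1$ matrix $\tilde S$ with $\tilde S_1\ge0$ on
${\rm Image}(R)$.

\begin{thm}[Systems with constraint (\cite{UDK12})]\label{thm3}
Let {\rm (A)}, {\rm (C)}, {\rm (S)} and {\rm (K*)} hold, and let
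$u_0\in H^s\cap L^1$, with an integer $s\ge0$, satisfy \eqref{con}. Then
$u(t)$ satisfies \eqref{con} for all $t>0$. Under {\rm (S*)$_1$} it obeys
\eqref{loss-point} and \eqref{loss-decay}, and under {\rm (S*)$_2$} it obeys
\eqref{std-point} and \eqref{std-decay}.
\end{thm}

\begin{proof}
The constraint says that $\hat u$ lies in
$V_\xi:=\Ker(i|\xi|Q(\omega)+R)$. Expanding the product and using (C), we
find $(i|\xi|Q(\omega)+R)B(\xi)=0$. So $V_\xi$ is invariant under $B(\xi)$,
and the constraint persists. By Lemma~\ref{lem} with $V=V_\xi$, it suffices
to bound $\delta$ in \eqref{eg} when $r>0$ and $\phi\in V_\xi$. Such a vector
satisfies
\[
\Pi_2Q(\omega)\phi=0,\qquad -ir\Pi_1Q(\omega)\phi=R\phi.
\]
By the first relation, in Step 1 we may restrict $F$ to the compact subset
where $\Pi_2Q(\omega)z=0$. There $F$ has no zero by (K*), so \eqref{lower}
holds. By the second relation,
\[
r\langle i(T(\omega))_2\phi,\phi\rangle
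=\re\langle\tilde SR\phi,-ir\Pi_1Q(\omega)\phi\rangle
=\langle\tilde S_1R\phi,R\phi\rangle\ge0.
\]
Hence \eqref{upper} remains true with $H:=i(SA(\omega)-T(\omega))_2$. This
matrix is bounded uniformly in $\omega$, and it is nonnegative on $\Ker(L_1)$
under (S*)$_1$ and on $\C^m$ under (S*)$_2$. Nothing else about $H$ was used
after \eqref{upper}. We therefore get $\delta\ge c\eta(\xi)$ and
$\delta\ge c\rho(\xi)$, respectively, and with them the pointwise estimates.
The $L^2$ estimates follow as in Section 2.
\end{proof}

\section{Application to the Timoshenko system}

By Claim~\ref{clm}, a concrete model can be treated without finding
$K(\omega)$. We illustrate this with the first example of \cite{UDK12},
\[
w_{tt}-(w_x-\psi)_x=0,\qquad
\psi_{tt}-a^2\psi_{xx}-(w_x-\psi)+\gamma\psi_t=0,
\]
where $x\in\R$ and $a,\gamma>0$. In the unknown
$u=(w_x-\psi,w_t,a\psi_x,\psi_t)^T$ it has the form \eqref{sys} with $A^0=I$
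and
\[
A^1z=-(z_2,z_1,az_4,az_3)^T,\qquad Lz=(z_4,0,0,\gamma z_4-z_1)^T.
\]
Condition (A) holds, with $\langle L_1z,z\rangle=\gamma|z_4|^2$. A nonzero
vector $z=(0,z_2,z_3,0)^T$ of $\Ker(L)$ is sent by $A^1$ to
$-(z_2,0,0,az_3)^T$, which is not a multiple of $z$. This is (SK). For the
matrix $Sz=-\beta(z_4,az_3,az_2,z_1)^T$ of \cite{UDK12}, one has
\begin{align*}
\langle((SL)_1+L_1)z,z\rangle
&=\beta|z_1|^2-\beta\gamma\re(z_1\bar z_4)+(\gamma-\beta)|z_4|^2,\\
\langle i(SA^1)_2z,z\rangle&=\beta(a^2-1)\im(z_2\bar z_4).
\end{align*}
The first form is positive definite in $(z_1,z_4)$ when
$0<\beta<4\gamma/(\gamma^2+4)$, which gives (S). The second vanishes on
$\Ker(L_1)=\{z_4=0\}$, and identically if $a=1$. We thus recover the known
estimates \cite{IHK08,UDK12}: \eqref{loss-point} and \eqref{loss-decay} for
every $a>0$, and \eqref{std-point} and \eqref{std-decay} for $a=1$.

\end{document}
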